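\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\,{\mathrm d}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\ip}[2]{\left\langle #1,#2 \right\rangle}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The X-ray transform of bounded functions]{Injectivity of the X-ray transform on bounded continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse problems, X-ray tomography, Radon transform, uniqueness without decay, potential theory.}
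\subjclass[2020]{44A12, 31A05, 42A63}

\begin{document}

\begin{abstract}
We prove that a bounded continuous function on $\R^d$, $d\geq 2$, which integrates to zero over every line is identically zero. No decay at infinity is assumed, the integrals may converge only conditionally, and countably many lines may be left out. In particular Zalcman's counterexample to the injectivity of the X-ray transform has no bounded analogue. The proof also gives a Fourier slice theorem for limited angle data and lowers the decay needed for injectivity of the $k$-plane transform by one full power. We apply the results to non-decaying media in a half-plane and to functions with constant line integrals.
\end{abstract}

\maketitle

\section{Introduction}

The basic uniqueness question of X-ray tomography, going back to Radon~\cite{Radon}, asks whether a function is determined by its integrals over lines. The question makes sense as soon as each of these integrals exists. The known positive answers ask for more, namely for decay at infinity which is uniform over all directions or holds in an integral sense. We study what happens when no such decay is available.

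Let $f$ be a continuous function on $\R^d$, $d\geq 2$, whose integral over every line exists and is zero. Must $f$ vanish? Zalcman~\cite{Zalcman} showed in 1982 that it need not. His example is an entire function on the plane, so it is unbounded. In the other direction, $f$ has to vanish if $f(x)=O(\abs{x}^{-a})$ for some $a>1$ \cite{Jensen, Rubin}. This leaves a wide gap. Can a counterexample be bounded? Can it tend to zero at infinity? We prove that it cannot: boundedness alone restores uniqueness.

The difficulty is that the convergence of the integrals is not assumed to be uniform in any sense. One cannot average the data over a family of lines and change the order of integration, and this step underlies both the backprojection formula and the Fourier slice theorem. The problem resembles Cantor's uniqueness problem for everywhere convergent trigonometric series. We solve it by means of potential theory on the space of lines.

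\subsection{The main results}

Let $f\colon\R^d\to\C$ be continuous and let $\gamma$ be a line parametrized by arc length. We define the X-ray transform as the improper integral
\[
Xf(\gamma)=\lim_{s_1\to-\infty,\ s_2\to+\infty}\int_{s_1}^{s_2}f(\gamma(s))\der s,
\]
and we say that $Xf(\gamma)$ exists if the limit exists and is finite. This holds in particular when $f$ is absolutely integrable over~$\gamma$.

\begin{theorem}
\label{thm:injectivity}
Let $d\geq 2$ and let $f\colon\R^d\to\C$ be bounded and continuous. Assume that $Xf(\gamma)$ exists for all but countably many lines~$\gamma$. If $Xf(\gamma)=0$ for almost every line, then $f=0$.
\end{theorem}

We deduce theorem~\ref{thm:injectivity} from a statement about limited angle data in the plane. Here $\hat f$ is the Fourier transform of $f$ as a tempered distribution.

\begin{theorem}
\label{thm:slice}
Let $f\colon\R^2\to\C$ be bounded and continuous and let $\Theta\subset S^1$ be open. Assume that, among the lines with direction in~$\Theta$, $Xf$ exists on all but countably many and vanishes on almost all. Then $\hat f=0$ in the open cone
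\[
\{\eta\in\R^2\setminus\{0\}:\eta\cdot v=0\text{ for some }v\in\Theta\}.
\]
\end{theorem}

The theorems have the following consequences. The first one was known under the condition $a>k$ \cite{Jensen, Rubin}.

\begin{corollary}
\label{cor:kplanes}
Let $1\leq k\leq d-1$ and let $f$ be a continuous function on $\R^d$ with $f(x)=O(\abs{x}^{-a})$ for some $a>k-1$. If $f$ is absolutely integrable with integral zero over every $k$-plane, then $f=0$.
\end{corollary}

\begin{corollary}
\label{cor:halfplane}
Let $f(x,y)$ be a bounded continuous function on $\R^2$ which vanishes for $x<0$. If $Xf=0$ on all lines with direction in a nonempty open set, then $f$ is independent of~$y$.
\end{corollary}

\begin{corollary}
\label{cor:constant}
Let $f$ be a bounded continuous function on $\R^d$, $d\geq 2$. If $Xf(\gamma)$ exists for every line and depends only on the direction of~$\gamma$, then $f=0$.
\end{corollary}

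All five statements are proved in section~\ref{sec:proofs}. The functions covered by theorem~\ref{thm:injectivity} can be far from decaying. For example the X-ray transform of $\cos\abs{x}^2$ exists on every line. So does that of any continuous function on $\R^2$ supported in $\{x^2\leq y\leq 2x^2\}$, since each line meets this region in a bounded set. The role of the individual hypotheses is explained in section~\ref{sec:discussion}.

\subsection{Applications}

Suppose that $f$ is the difference of two attenuation coefficients, or a slowness perturbation in a linearized travel time problem. In an idealized unbounded medium it is natural to assume that the coefficients are bounded. It is less natural to assume that their difference decays at a given rate. By theorem~\ref{thm:injectivity} two bounded continuous media coincide if the difference accumulated along each ray converges to zero.

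In corollary~\ref{cor:halfplane} one can think of $x$ as depth and of the rays as being close to the vertical. A layered perturbation $f(x,y)=h(x)$ with $\int h=0$ is invisible to all rays which cross the layers. The corollary says that there are no other invisible bounded continuous perturbations, however narrow the aperture is.

Corollary~\ref{cor:constant} shows that no bounded continuous function has integral $1$ over every line. Questions of this kind arise from the Steinhaus tiling problem. Kolountzakis and Papadimitrakis~\cite{KPa} ruled out indicator functions of measurable planar sets, and Kolountzakis and Pfander~\cite{KPf} ruled out all nonnegative measurable functions. In those results positivity justifies averaging over lines. Our corollary requires boundedness and continuity but allows $f$ to change sign.

\subsection{Related results}

The classical theory of the X-ray and $k$-plane transforms is presented in~\cite{Helgason}. Jensen~\cite{Jensen} and Rubin~\cite{Rubin} proved inversion formulas for continuous functions which are $O(\abs{x}^{-a})$ with $a>k$, and \cite{Rubin} also treats $L^p(\R^d)$ for $1\leq p<d/k$. These conditions imply
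\begin{equation}
\label{eq:weighted}
\int_{\R^d}\abs{f(x)}(1+\abs{x})^{k-d}\der x<\infty,
\end{equation}
which makes the backprojection of the data absolutely convergent almost everywhere. Our hypotheses do not imply~\eqref{eq:weighted}. The transforms can also be extended to classes of distributions by duality, see e.g.~\cite{PU}. Injectivity of such an extension does not answer our question, because one would first have to show that the extension agrees with the pointwise integrals.

After Zalcman's work, Armitage~\cite{Armitage} gave an elementary construction of an entire function with vanishing line integrals, and Armitage and Goldstein~\cite{AG} found a harmonic function on $\R^d$ with vanishing hyperplane integrals. By Liouville's theorem none of these functions is bounded. The positive and negative results are summarized in the recent paper~\cite{JR}, which studies decay conditions for a discrete transform. See~\cite{LRS} for decaying functions and tensor fields on Cartan--Hadamard manifolds. As far as we know, theorem~\ref{thm:injectivity} is new even for functions which tend to zero at infinity and are absolutely integrable over every line.

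Several ideas in the proof have classical sources. Formal integration, Baire's theorem and countable exceptional sets come from the uniqueness theory of trigonometric series \cite[Chapter IX]{Zygmund}. Bourgain~\cite{Bourgain} combined a category argument with harmonic measure to treat spherically convergent multiple series. Making the direction of the lines complex is a standard device in tomography, see e.g.~\cite{Novikov}. Lemma~\ref{lemma:rado} is a quantitative form of Rad\'o's removability theorem, and its square root loss arises as in Littlewood's estimate for the spherical derivative of a polynomial~\cite{Littlewood}. Lemma~\ref{lemma:c1} is proved by the method of Ishii and Lions~\cite{IL}; compare~\cite{IS} for equations which hold only where the gradient is large.

\subsection{Organization of the paper}

In section~\ref{sec:main} we introduce the potentials, state the auxiliary results and use them to prove the theorems and corollaries. Section~\ref{sec:potential} contains the facts from planar potential theory that we need. They do not involve the X-ray transform. In section~\ref{sec:continuity} we prove lemma~\ref{lemma:continuity}, which says that the potentials are continuously differentiable across their singular set.

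\section{Proofs of the main results}
\label{sec:main}

\subsection{An overview of the proof}

We write lines as $y=p+\theta x$ and construct a distribution $\tau$ in the variables $(\theta,p)$. Formally it is the $p$-derivative of the data, up to a function of~$\theta$. The task is to show that $\tau=0$. For each $R\geq 1$ we solve the equation $(\partial_\theta-iR\partial_p)Q=\tau$ explicitly, so that $Q$ is a holomorphic function of $p+iR\theta$ outside $\spt(\tau)$. If $\tau\neq 0$, then Baire's theorem gives a portion of $\spt(\tau)$ on which $Q$ is, after a normalization, of size~$1/R$.

We cut the $\theta$-axis into intervals of length about $1/R$. If the projection of the support is dense enough near an interval, then the maximum principle extends the bound $1/R$ to all nearby lines, and dominated convergence applies. Each of the other intervals contributes $O(R^{-1}\sqrt{\log R})$ by a version of Rad\'o's theorem. For suitably chosen $R$ there are only $O(R(\log R)^{-4/5})$ such intervals, so their total contribution tends to zero.

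\subsection{Auxiliary results}

We identify $\gamma=(\theta,p)\in\R^2$ with the line $y=p+\theta x$. Throughout this subsection we assume the following.
\begin{itemize}
\item[(A)] The function $f\colon\R^2\to[-1,1]$ is continuous and $I_0$ is an open interval. The transform $Xf$ exists on $I_0\times\R$ outside a countable set, and it vanishes almost everywhere on $I_0\times\R$.
\end{itemize}
We write
\[
f_\gamma(x)=f(x,p+\theta x),\qquad
G_T(\gamma)=\int_{-T}^Tf_\gamma\der x,\qquad
m(\gamma)=\sup_{x_1<x_2}\abs{\int_{x_1}^{x_2}f_\gamma\der x}.
\]
The function $m$ is lower semicontinuous, and it is finite where $Xf$ exists. Integration by parts gives
\begin{equation}
\label{eq:parts}
\abs{\int_{x_1}^{x_2}f_\gamma k\der x}\leq m(\gamma)\bigg(\sup_{[x_1,x_2]}\abs{k}+\int_{x_1}^{x_2}\abs{k'}\der x\bigg)
\end{equation}
for $k\in C^1(\R)$. In particular, if $m(\gamma)<\infty$ and $\im z>0$, then the following improper integral exists and satisfies
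\begin{equation}
\label{eq:cauchy}
\abs{\int_\R\frac{f_\gamma(x)}{x-z}\der x}\leq\frac{5m(\gamma)}{\im z}.
\end{equation}

\begin{lemma}
\label{lemma:baire}
Let $A\subset I_0\times\R$ be a nonempty locally compact set without isolated points. Then there is an open rectangle $U$ such that $A\cap U\neq\varnothing$ and $m$ is bounded on $A\cap U$.
\end{lemma}

\begin{proof}
The set $A$ is covered by the closed sets $\{m\leq n\}$, $n=1,2,\dots$, together with countably many points. The points are nowhere dense in $A$, so Baire's theorem applies.
\end{proof}

We now define the potentials. For $\im z>0$ let
\[
u_z(\gamma)=\int_\R f_\gamma(x)\frac{\im z}{\abs{x-z}^2}\der x,\qquad
L_z=(\partial_\theta-z\partial_p)(\partial_\theta-\bar z\partial_p).
\]
The Poisson integral $u_z(\gamma)$ is continuous in $(z,\gamma)$, harmonic in $z$ and bounded by~$\pi$. In the complex coordinate $w=p+z\theta$ we have $\partial_\theta-z\partial_p=-2i(\im z)\partial_{\bar w}$, so $L_z$ is a multiple of the Laplacian in~$w$. For a continuous function $h$ of one variable and a fixed $x$,
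\begin{equation}
\label{eq:ridge}
L_z[h(p+\theta x)]=\abs{x-z}^2\partial_p^2[h(p+\theta x)]
\end{equation}
in the sense of distributions. Hence the limit
\begin{equation}
\label{eq:S}
S\coloneqq\lim_{T\to\infty}\partial_p^2G_T=L_iu_i
\end{equation}
exists in the space of tempered distributions.

We need one more integration in $p$, and this requires a normalization. Fix a nonnegative $\varphi\in C_c^\infty(\R)$ with integral~$1$. Put $F(x,y)=\int_0^yf(x,y')\der y'$ and
\begin{gather*}
F_0(x,\theta)=\int\varphi(q)F(x,q+\theta x)\der q,\qquad
F_1(x,\theta)=\int\varphi(q)f(x,q+\theta x)\der q,\\
F_2(x,\theta)=-\int\varphi'(q)f(x,q+\theta x)\der q.
\end{gather*}
Then $\partial_\theta F_0=xF_1$ and $\partial_\theta F_1=xF_2$. Choose a real function $g\in C^2(\R)$ such that $g''(\theta)=\int_\R F_2(x,\theta)(1+x^2)^{-1}\der x$, and define
\begin{equation}
\label{eq:Phi}
\Phi_z(\theta,p)=\int_\R\bigg(\frac{F(x,p+\theta x)}{\abs{x-z}^2}-\frac{F_0(x,\theta)}{1+x^2}\bigg)\der x-g(\theta),
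\qquad
Q_z=(\partial_\theta-\bar z\partial_p)\Phi_z.
\end{equation}
Locally uniformly in $(\theta,p)$ we have $F(x,p+\theta x)-F_0(x,\theta)=O(1)$ and $F_0(x,\theta)=O(\abs{x})$ as $\abs{x}\to\infty$. Thus the integrand is $O(x^{-2})$, and $\Phi_z$ is a real continuous function. It has the continuous partial derivative $\partial_p\Phi_z=u_z/\im z$. At this stage $Q_z$ is only a distribution.

\begin{lemma}
\label{lemma:tau}
The distribution $\tau=L_z\Phi_z$ does not depend on~$z$. It satisfies $\partial_p\tau=S$ and $\ip{\tau,\chi(\theta)\varphi(p)}=0$ for all $\chi\in C_c^\infty(\R)$. Outside $\spt(\tau)$ the distribution $Q_z$ is a holomorphic function of $p+z\theta$, and $\im Q_z=u_z$.
\end{lemma}

\begin{proof}
We truncate the integral in~\eqref{eq:Phi} and use~\eqref{eq:ridge}. By the choice of $g$,
\[
L_z\Phi_z=\lim_{T\to\infty}\bigg(\partial_pG_T-\int_{-T}^T\frac{x^2F_2}{1+x^2}\der x\bigg)-g''
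=\lim_{T\to\infty}\bigg(\partial_pG_T-\int_{-T}^TF_2\der x\bigg).
\]
Since $\int_{-T}^TF_2\der x=-\int\varphi'(q)G_T(\theta,q)\der q$, the claims about $\tau$ follow. The rest follows from $(\partial_\theta-z\partial_p)Q_z=\tau$, Weyl's lemma and the formula for $\partial_p\Phi_z$.
\end{proof}

Lemma~\ref{lemma:baire} will put us in the following situation.
\begin{itemize}
\item[(B)] There are a closed set $E_0\subset\R$, bounded open intervals $I\subset I_0$, $P$ and $J\supset\spt(\varphi)$, and a number $M$ with these properties. If $U=I\times P$ and $B=U\cap\spt(\tau)$, then $B\subset E_0\times\R$, and $m\leq M$ both on $B$ and on $(E_0\cap I)\times J$.
\end{itemize}
From now on constants may depend on these objects and on~$\varphi$. The normalization in~\eqref{eq:Phi} contributes to $Q_z$ through the $C^1$ functions
\[
b_T(\theta)=g'(\theta)+\int_{-T}^T\frac{xF_1(x,\theta)}{1+x^2}\der x,\qquad T\geq 1.
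\]

\begin{lemma}
\label{lemma:normalization}
Assume (B). Then $b_T$ converges on $E_0\cap I$ to a bounded Lipschitz function $b$, and $\abs{b-b_T}\leq C/T$ there. There is $\sigma>0$ such that $\abs{b_T'(\theta_0+\delta)}\leq C$ whenever $\theta_0\in E_0\cap I$ and $\abs{\delta}\leq\sigma/T$. Moreover $b_T'\to0$ almost everywhere on $E_0\cap I$.
\end{lemma}

\begin{proof}
Let $\theta_0\in E_0\cap I$. The integrals of $F_1(\cdot,\theta_0)$ over intervals are bounded by~$M$. As in~\eqref{eq:parts} this gives the convergence, the bound $C/T$ and the boundedness of~$b$. Fix $0<\sigma<\dist(\spt(\varphi),\R\setminus J)$. For $\abs{\delta}\leq\sigma/T$ we have
\begin{align*}
b_T'(\theta_0+\delta)&=\int_{-T}^TF_2(x,\theta_0+\delta)\der x+\int_{\abs{x}>T}\frac{F_2(x,\theta_0+\delta)}{1+x^2}\der x\\
&=-\int_J\int_{-T}^T\varphi'(q-\delta x)f(x,q+\theta_0x)\der x\der q+O(1/T).
\end{align*}
The inner integral is bounded by~\eqref{eq:parts}. If $\delta=0$ and $Xf(\theta_0,q)=0$ for almost every $q$, the expression tends to zero by dominated convergence. Finally, if $\theta_0+\delta\in E_0\cap I$ and $0<\abs{\delta}\leq\sigma$, then the choice $T=\sigma/\abs{\delta}$ gives $\abs{b(\theta_0+\delta)-b(\theta_0)}\leq C\abs{\delta}$.
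\end{proof}

The next lemma links the potentials to the integrals over individual lines. Its proof is postponed to section~\ref{sec:continuity}.

\begin{lemma}
\label{lemma:continuity}
Assume (B) and let $R\geq1$. Then $Q_{iR}$ is a continuous function in $U$, and
\begin{equation}
\label{eq:small}
\abs{Q_{iR}(\gamma)+b(\theta)}\leq\frac{5m(\gamma)}{R}\qquad\text{for all }\gamma=(\theta,p)\in U\text{ with }\theta\in E_0.
\end{equation}
On each compact subset of $U$ we have $\abs{Q_{iR}}\leq C(1+\log R)$ with $C$ independent of~$R$.
\end{lemma}

The last two lemmas concern functions of a complex variable $w=p+i\xi$. They are proved in section~\ref{sec:potential}.

\begin{lemma}
\label{lemma:rado}
Let $\Omega\subset\C$ be open, $K\subset\Omega$ compact and $N\geq 1$. Let $W$ be continuous in $\Omega$ and holomorphic in $\{\abs{W}>1\}$, and assume $\abs{W}\leq e^N$. Then
\[
\abs{\ip{\partial_{\bar w}W,\psi}}\leq C\sqrt N\,\lVert\psi\rVert_{C^1}
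\]
for all smooth $\psi$ supported in $K$, where $C$ depends only on $K$ and~$\Omega$.
\end{lemma}

\begin{lemma}
\label{lemma:screening}
Let $J_-$ and $J_+$ be disjoint compact intervals of positive length with midpoints $p_-<p_+$, and let $\Lambda\geq4$. Let $Y\subset[-\Lambda,\Lambda]$ meet every closed subinterval of length $2/\Lambda$. Let $v$ be continuous on the convex hull of $(J_-\cup J_+)\times[-\Lambda,\Lambda]$ and subharmonic in its interior. If $0\leq v\leq N$ and $v=0$ on $(J_-\cup J_+)\times Y$, then
\[
v\leq CNe^{-c\Lambda}\qquad\text{on }[p_-,p_+]\times[-1,1],
\]
where $C,c>0$ depend only on $J_-$ and $J_+$.
\end{lemma}

\subsection{Proofs of the results}
\label{sec:proofs}

We start with the limited angle theorem, from which everything else follows. By the projection of a set of lines we mean its projection to the $\theta$-axis.

\begin{proof}[Proof of theorem~\ref{thm:slice}]
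The claim is local in the direction. After rotating, taking real and imaginary parts and multiplying by a constant, we may assume~(A). We must then prove that $\hat f=0$ in the cone $\Gamma=\{(-\theta\lambda,\lambda):\theta\in I_0,\ \lambda\neq0\}$. The main point is that $S=0$ in $I_0\times\R$. Suppose that this is false. We derive a contradiction in steps 1--4.

\emph{Step 1: localization.}
Let $E_0$ be the closure of the projection of $\spt(S)$. Lemma~\ref{lemma:baire}, applied to $(E_0\cap I_0)\times\R$, gives bounded open intervals $I_1\subset I_0$ and $J$ such that $I_1$ meets $E_0$ and $m$ is bounded on $(E_0\cap I_1)\times J$. Choose $\varphi$ supported in $J$ and let $\tau$ be the distribution of lemma~\ref{lemma:tau}. In $(\R\setminus E_0)\times\R$ it is independent of $p$ and annihilates the functions $\chi(\theta)\varphi(p)$, so it vanishes there.

The set $\spt(\tau)\cap(I_1\times\R)$ is nonempty, since $\partial_p\tau=S$ and $I_1$ meets~$E_0$. It has no isolated points, because $\tau=\Delta\Phi_i$ and points are removable for continuous harmonic functions. By lemma~\ref{lemma:baire} there is a rectangle $U=I\times P$ with $I\subset I_1$ for which (B) holds and $B\neq\varnothing$.

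Choose an open interval $P'\Subset P$ such that $B$ meets $I\times P'$. Let $E\subset E_0$ be the closure of the projection of $B\cap(I\times P')$. We apply lemma~\ref{lemma:baire} to the product of $E\cap I$ with an open subinterval of $P$ below~$P'$. We then apply it to the product of the resulting portion of $E$ with an open subinterval of $P$ above~$P'$. This gives an open interval $I'\Subset I$ which meets $E$ and compact intervals $J_-,J_+\subset P$ of positive length, lying below and above $P'$, such that $m$ is bounded on $(E\cap I')\times(J_-\cup J_+)$.

Since $I'$ is open and meets $E$, the set $B$ meets $I'\times P'$. We therefore have a contradiction once we show that
\begin{equation}
\label{eq:goal}
\ip{\tau,\psi}=0\qquad\text{for every real }\psi\in C_c^\infty(I'\times P').
\end{equation}
Fix $\psi$, and fix an open interval $P''\Subset P$ containing $J_-$ and~$J_+$. The constants below may depend on all choices made so far, but not on $n$ or~$j$.

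\emph{Step 2: choice of the scale.}
Let $n$ be a large integer and $\Lambda=n^{1/10}$. The sets
\[
A_l=\{\theta\in I:2^{-l-1}<\Lambda\dist(\theta,E)\leq2^{-l}\},\qquad n\leq l<2n,
\]
are disjoint, so one of them has measure at most $\abs{I}/n$. Fix such an $l$ and put $R=2^l$.

Take a nonnegative $\chi\in C_c^\infty((-1,1))$ whose integer translates sum to~$1$. For $j\in\Z$ let
\[
\chi_j(\theta)=\chi(R\theta-j),\qquad D_j=\{\theta:\abs{R\theta-j}\leq\Lambda\}.
\]
We call $j$ \emph{active} if the interval $\abs{R\theta-j}\leq1$ meets both $E$ and the projection of $\spt(\psi)$. Then $\ip{\tau,\psi}$ is the sum of $\ip{\tau,\psi\chi_j}$ over the active indices. For large $n$ we have $D_j\subset I'$ for every active~$j$. An active index is \emph{good} if $\dist(\theta,E)\leq1/(\Lambda R)$ for all $\theta\in D_j$, and \emph{bad} otherwise.

Let $\nu$ be the number of bad indices. If $j$ is bad, then on $D_j$ the $1$-Lipschitz function $\dist(\cdot,E)$ takes all values between $0$ and $1/(\Lambda R)$. Hence $\abs{A_l\cap D_j}\geq1/(2\Lambda R)$. A point belongs to at most $3\Lambda$ of the intervals $D_j$, so
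\begin{equation}
\label{eq:count}
\nu\leq6\Lambda^2R\abs{A_l}\leq CRn^{-4/5}.
\end{equation}

For each active $j$ pick $\theta_j\in E$ with $\abs{R\theta_j-j}\leq1$. We use the coordinates $\xi=R\theta-j$ and $w=p+i\xi$, and we set
\[
W_j=R\,(Q_{iR}+b(\theta_j))\qquad\text{in }I'\times P''.
\]
By lemmas~\ref{lemma:tau} and~\ref{lemma:continuity} this function is continuous, it is holomorphic in $w$ outside $B$, and
\begin{equation}
\label{eq:W}
\tau=-2i\partial_{\bar w}W_j,\qquad\abs{W_j}\leq CR(1+\log R)\leq e^{Cn}.
\end{equation}
Estimate~\eqref{eq:small} and the Lipschitz continuity of $b$ give
\begin{equation}
\label{eq:Wsmall}
\abs{W_j}\leq C_0(1+\abs{\xi})\qquad\text{on }B\cap(I'\times P'')\text{ and on }(E\cap I')\times(J_-\cup J_+)
\end{equation}
with a constant $C_0\geq1$.

\emph{Step 3: the bad indices.}
We apply lemma~\ref{lemma:rado} to $W_j/(3C_0)$ in the rectangle $\{p\in P'',\ \abs{\xi}<2\}$. In the variables $(p,\xi)$ the functions $\psi\chi_j$ are bounded in $C^1$ and supported in a fixed compact subset of this rectangle. Since $\der\theta=\der\xi/R$, we get $\abs{\ip{\tau,\psi\chi_j}}\leq C\sqrt n/R$. By~\eqref{eq:count},
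\begin{equation}
\label{eq:bad}
\sum_{j\text{ bad}}\abs{\ip{\tau,\psi\chi_j}}\leq Cn^{-3/10}.
\end{equation}

\emph{Step 4: the good indices.}
Let $j$ be good. Fix $p_*\in\R$ at distance $1$ from $P$, so that $2\abs{w-p_*}\geq1+\abs{\xi}$, and put
\[
v=\log^+\frac{\abs{W_j}}{2C_0\abs{w-p_*}}.
\]
This function is continuous and nonnegative, and it vanishes on both sets in~\eqref{eq:Wsmall}. It is harmonic where it is positive, and therefore subharmonic. Also $v\leq Cn$ by~\eqref{eq:W}. Because $j$ is good, lemma~\ref{lemma:screening} applies with $Y=\{R\theta-j:\theta\in E\cap D_j\}$. It gives $v\leq Cn\exp(-cn^{1/10})\leq C$, and hence $\abs{W_j}\leq C$, on $\spt(\chi_j)\times P'$.

Let $T=\sigma R/2$. By lemma~\ref{lemma:normalization} we have $\abs{b_T'}\leq C$ and $\abs{b_T-b(\theta_j)}\leq C/R$ within distance $2/R$ of $\theta_j$, and so on $\spt(\chi_j)$. Let $\chi_*$ be the sum of $\chi_j$ over the good indices. We have shown that
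\begin{equation}
\label{eq:goodbounds}
R\abs{\re Q_{iR}+b_T}+R\abs{u_{iR}}+\abs{b_T'}\leq C\qquad\text{on }\spt(\chi_*)\times P'.
\end{equation}
The real part of the equation $\tau=(\partial_\theta-iR\partial_p)Q_{iR}$ is $\tau=\partial_\theta\re Q_{iR}+R\partial_pu_{iR}$. Therefore
\begin{equation}
\label{eq:good}
\ip{\tau,\psi\chi_*}=-\iint(\re Q_{iR}+b_T)\,\partial_\theta(\psi\chi_*)-\iint\chi_*\,(b_T'\psi+Ru_{iR}\,\partial_p\psi),
\end{equation}
where the integrals are taken with respect to $\der\theta\der p$.

Suppose that $\psi\chi_*'\neq0$ at $(\theta,p)$. Then $\theta\in\spt(\chi_j)\cap\spt(\chi_{j'})$ for a good index $j$ and an index $j'=j\pm1$ which is not good. The point $j'/R$ lies in $D_j$, so its distance from $E$ is less than $1/R$. Thus $j'$ is active, and hence bad. It follows that $\iint\abs{\partial_\theta(\psi\chi_*)}\leq C(1+\nu)$. By~\eqref{eq:goodbounds} the first integral in~\eqref{eq:good} is $O((1+\nu)/R)$, which tends to zero as $n\to\infty$ by~\eqref{eq:count}.

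The second integrand is uniformly bounded by~\eqref{eq:goodbounds} and supported in $\spt(\psi)$. We check that it tends to zero almost everywhere. If $\theta\notin E$, then $\chi_*(\theta)=0$ for large $n$. For almost every $\theta\in E\cap I$ we have $b_T'(\theta)\to0$ by lemma~\ref{lemma:normalization}. Finally, a convergent improper integral is Abel summable, so
\[
Ru_{iR}(\gamma)=\int_\R f_\gamma(x)\frac{R^2}{R^2+x^2}\der x\to0
\]
whenever $Xf(\gamma)=0$. By dominated convergence the second integral in~\eqref{eq:good} also tends to zero. Together with~\eqref{eq:bad} this proves~\eqref{eq:goal}. The contradiction shows that $S=0$ in $I_0\times\R$.

\emph{Step 5: the Fourier transform.}
Let $K$ be a Schwartz function with $\hat K\in C_c^\infty(\Gamma)$, and put
\[
k(\theta,p)=-\frac1{4\pi^2}\int_\R\hat K(-\theta\lambda,\lambda)e^{i\lambda p}\frac{\der\lambda}{\abs{\lambda}}.
\]
This is a Schwartz function whose support projects into a compact subset of $I_0$, so $\ip{S,k}=0$. The Fourier inversion formula in the variables $(\theta,\lambda)$ reads $K(x,y)=\int(\partial_p^2k)(\theta,y-\theta x)\der\theta$. By~\eqref{eq:S} and Fubini's theorem,
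\[
0=\lim_{T\to\infty}\iint G_T\,\partial_p^2k\der\theta\der p
=\lim_{T\to\infty}\int_{-T}^T\int_\R fK\der y\der x=\int_{\R^2}fK.
\]
Since $\Gamma=-\Gamma$, this means that $\hat f=0$ in~$\Gamma$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:injectivity}]
Let first $d=2$. Theorem~\ref{thm:slice} with $\Theta=S^1$ shows that $\hat f$ is supported at the origin. Thus $f$ is a bounded polynomial, that is, a constant. The constant is zero because $Xf$ exists on some line. If $d\geq3$, then by Fubini's theorem the restriction of $f$ to almost every $2$-plane satisfies the hypotheses. Hence $f$ vanishes on almost every $2$-plane, and $f=0$ by continuity.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:kplanes}]
We use induction on $k$. The case $k=1$ is contained in theorem~\ref{thm:injectivity}. Let $k\geq2$ and let $V\subset\R^d$ be a subspace of dimension $k-1$. Since $a>k-1$, the function $h(x)=\int_Vf(x+v)\der v$ is bounded and continuous on $V^\perp$, a space of dimension at least two. Its integral over a line $\gamma\subset V^\perp$ converges absolutely and equals the integral of $f$ over the $k$-plane $\gamma+V$. So $h=0$ by theorem~\ref{thm:injectivity}. Thus $f$ integrates to zero over every $(k-1)$-plane, and the induction hypothesis gives $f=0$.
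\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:halfplane}]
By theorem~\ref{thm:slice} there is $\theta_0\in\R$ such that $\hat f$ vanishes near $(-\theta_0\lambda,\lambda)$ for every $\lambda\neq0$. Fix $\lambda\neq0$. Let $\alpha$ be a Schwartz function on $\R$ with $\hat\alpha$ supported in a small enough neighborhood of $\lambda$, and let $h$ be the convolution of $f$ with $\alpha$ in the variable~$y$. Then $\hat h(\eta)=0$ when $\eta_1$ is near $-\theta_0\lambda$. So for each $y$ the Fourier transform of $h(\cdot,y)$ vanishes on an interval. As $h(\cdot,y)$ is bounded and supported in a half-line, this transform is the boundary value of a function holomorphic in a half-plane. It follows that $h=0$. Therefore $\hat f$ is supported in $\{\eta_2=0\}$, and the bounded functions $f(x,\cdot)$ are constant.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:constant}]
For each $x_0\in\R^d$ the function $f-f(\cdot+x_0)$ integrates to zero over every line, so it vanishes by theorem~\ref{thm:injectivity}. Thus $f$ is constant, and the existence of $Xf$ forces $f=0$.
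\end{proof}

\subsection{Discussion of assumptions and methods}
\label{sec:discussion}

In theorem~\ref{thm:injectivity} the integrals have to vanish only on almost every line, but their existence on almost every line is not enough. Indeed, let $f(x,y)=h(y)$, where $h\in C_c^\infty(\R)$ is nonzero and $\int h=0$. Then $Xf=0$ except on a family of parallel lines, which can be confined to an arbitrarily thin strip.

Continuity of $f$ makes $m$ lower semicontinuous and so allows the use of Baire's theorem. Our argument does not cover bounded functions which are only measurable. It is also not quantitative, and it gives no stability estimate.

Boundedness cannot simply be dropped, by Zalcman's example. We use it for the convergence of the potentials and for the scaling argument in section~\ref{sec:continuity}. We do not know whether it can be replaced by polynomial growth. For $k\geq2$ we do not know whether the decay in corollary~\ref{cor:kplanes} can be replaced by boundedness.

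\section{Potential theory in the plane}
\label{sec:potential}

\subsection{Estimates for holomorphic and subharmonic functions}

We first prove the two lemmas used in steps 3 and 4 above.

\begin{proof}[Proof of lemma~\ref{lemma:rado}]
Choose a smooth convex function $\alpha$ on $\R$ such that $\alpha=0$ on $(-\infty,1]$, $\alpha''\geq1$ on $[2,3]$ and $\alpha(t)\leq Ct$ for $t\geq0$. The function $v=\alpha(\log\abs{W})$ vanishes in the open set $\{\abs{W}<e\}$, so it is smooth in~$\Omega$. Where $\abs{W}>1$ we have $\Delta v=\alpha''(\log\abs{W})\abs{W'/W}^2$. Let $\psi_0\in C_c^\infty(\Omega)$ be nonnegative and equal to $1$ on $K$, and let $K'=K\cap\{2\leq\log\abs{W}\leq3\}$. Then
\[
\int_{K'}\abs{W'/W}^2\leq\int_\Omega\psi_0\Delta v=\int_\Omega v\Delta\psi_0\leq CN.
\]

Let $\beta$ be smooth, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. The function $\rho=\beta(\log\abs{W})$ is smooth in $\Omega$ and equals $1$ near the support of $\partial_{\bar w}W$. On the support of $\rho$ we have $\abs{W}\leq e^3$. Hence
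\[
\abs{\ip{\partial_{\bar w}W,\psi}}=\abs{\int_\Omega W\partial_{\bar w}(\rho\psi)}
\leq C\lVert\psi\rVert_{C^1}\bigg(1+\int_{K'}\abs{W'/W}\bigg).
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lemma:screening}]
Every point of $[-\Lambda/2,\Lambda/2]$ lies in an interval $[\xi_1,\xi_2]$ of length at most $4/\Lambda$ with endpoints in~$Y$. Let $\xi_0$ be its midpoint. Since $\cos1>1/2$, the harmonic function
\[
2N\,\frac{\cosh(\Lambda(p-p_\pm)/2)\cos(\Lambda(\xi-\xi_0)/2)}{\cosh(\Lambda\abs{J_\pm}/4)}
\]
majorizes $v$ on the boundary of $J_\pm\times[\xi_1,\xi_2]$, and hence inside. So $v(p_\pm,\xi)\leq4Ne^{-c\Lambda}$ for $\abs{\xi}\leq\Lambda/2$. Let $h=p_+-p_-$ and $p_0=(p_-+p_+)/2$. The maximum principle on $[p_-,p_+]\times[-\Lambda/2,\Lambda/2]$ now gives
\[
v(p,\xi)\leq4Ne^{-c\Lambda}+2N\,\frac{\cos((p-p_0)/h)\cosh(\xi/h)}{\cosh(\Lambda/(2h))}.
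\]
For $\abs{\xi}\leq1$ this is the desired bound, possibly with a smaller~$c$.
\end{proof}

\subsection{Regularity across a closed set}

The next two lemmas are needed in section~\ref{sec:continuity}. The closed set $B$ in them is arbitrary. We use the Beurling--Nevanlinna theorem in the following form, see \cite[Section 4.5]{Ransford}: if $v$ is subharmonic in the unit disc, $v\leq1$ and $\inf_{\abs{w}=r}v\leq0$ for all $0\leq r<1$, then $v(w)\leq(4/\pi)\arctan\abs{w}^{1/2}$.

\begin{lemma}
\label{lemma:holder}
Let $D=\{\abs{w}<r\}$ and let $B\subset D$ be relatively closed. Let $u\colon D\to[-A,A]$ be continuous with $\abs{u}\leq\mu$ on~$B$. Assume that $u=\im Q$ in $D\setminus B$, where $Q$ is holomorphic in $D\setminus B$. Then
\[
\abs{u(w)-u(0)}\leq C\mu+CA(\abs{w}/r)^{1/2}\qquad\text{for }w\in D,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We may take $r=1$. Assume first that $0\in B$. The function $v=\max(u-\mu,0)$ is subharmonic and $v(0)=0$. We claim that $v$ has a zero on every circle $\abs{w}=\rho$. If not, then an annulus around the circle misses $B$, and $v=\im Q-\mu$ in it. By the Laurent expansion of $Q$ the circular means of $v$ are constant and positive for radii near~$\rho$. These means are convex and nondecreasing as a function of the logarithm of the radius. So they are constant for all smaller radii, which contradicts $v(0)=0$. We can thus apply the Beurling--Nevanlinna theorem to $v/A$. The same argument works for $-u$, and we obtain
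\begin{equation}
\label{eq:beurling}
\abs{u(w)}\leq\mu+CA\abs{w}^{1/2}.
\end{equation}

Now let $\delta=\dist(0,B)>0$. We may assume $\abs{w}<1/8$. If $\delta\geq1/4$, the claim follows from the gradient estimate for harmonic functions. Otherwise we use~\eqref{eq:beurling} in the disc of radius $1/2$ around a point of $B$ nearest to the origin. It shows that $\abs{u}\leq\mu+CA\rho^{1/2}$ in the closed disc of radius $\rho$ around the origin, for $\delta\leq\rho<1/4$. If $\abs{w}\geq\delta/2$, we take $\rho=2\abs{w}$. If $\abs{w}<\delta/2$, we take $\rho=\delta$, and the gradient estimate gives
\[
\abs{u(w)-u(0)}\leq C\frac{\abs{w}}{\delta}(\mu+A\delta^{1/2})\leq C\mu+CA\abs{w}^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lemma:c1}
Let $U\subset\R^2$ be open and $B\subset U$ relatively closed. Let $\Phi\colon U\to\R$ be harmonic in $U\setminus B$ and differentiable at every point of~$B$. If the restriction of $\nabla\Phi$ to $B$ is continuous, then $\Phi\in C^1(U)$.
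\end{lemma}

\begin{proof}
We first prove an estimate. Suppose that $U$ contains the closed unit disc $D$, that $\abs{\Phi}\leq1$ on $D$ and that $\abs{\nabla\Phi}\leq1$ on $B\cap D$. We claim that $\abs{\nabla\Phi(0)}\leq25$. Put $\omega(\rho)=\rho-\rho^2/8$ and
\[
\Psi(x,y)=\Phi(x)-\Phi(y)-25\,\omega(\abs{x-y})-3\abs{x}^2-3\abs{y}^2,\qquad x,y\in D.
\]
It is enough to show that $\Psi\leq0$. Suppose that $\Psi$ has a positive maximum at $(x,y)$. Then $x\neq y$, and both points are interior points of~$D$. Since $\omega'\geq1/2$ on $[0,2]$, the first order conditions give $\abs{\nabla\Phi}\geq25/2-6>1$ at $x$ and at~$y$. So $\Phi$ is harmonic near both points. Let $e=(x-y)/\abs{x-y}$. The second derivatives of $\Psi$ along the vectors $(e,-e)$ and $(e^\perp,e^\perp)$ add up to
\[
\Delta\Phi(x)-\Delta\Phi(y)-100\,\omega''-24=1.
\]
This is impossible at a maximum, and the claim follows.

Now let $x_0\in B$ and $\eps>0$. After subtracting an affine function we have $\Phi(x_0)=0$ and $\nabla\Phi(x_0)=0$. For small $r$ we then have $\abs{\Phi}\leq\eps r$ in the disc of radius $3r$ around $x_0$, and $\abs{\nabla\Phi}\leq\eps$ at the points of $B$ in this disc. For $\abs{x-x_0}<r$ we apply the claim to $\Phi(x+r\,\cdot)/(\eps r)$ and get $\abs{\nabla\Phi(x)}\leq25\eps$. Thus $\nabla\Phi$ is continuous at~$x_0$.
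\end{proof}

\section{Proof of lemma~\ref{lemma:continuity}}
\label{sec:continuity}

In this section we assume (A) and~(B). Differentiating~\eqref{eq:Phi} formally in $\theta$ produces an integral which need not converge locally uniformly. We justify the differentiation at one line at a time by a scaling argument, and then we use lemma~\ref{lemma:c1}. Fix $\gamma_0=(\theta_0,p_0)\in U$ and put
\[
f^t(x,y)=f(tx,y+\theta_0tx),\qquad t\geq1.
\]
Until the last paragraph of the section, constants may depend on~$\gamma_0$.

\begin{lemma}
\label{lemma:weak}
We have $\int_{\R^2}f^tK\to0$ as $t\to\infty$, uniformly for $K$ in any compact subset of $L^1(\R^2)$.
\end{lemma}

\begin{proof}
Since $\abs{f^t}\leq1$, it is enough to treat the indicator function of a rectangle. The integral $\int_{x_1}^{x_2}f^t(x,y)\der x$ is at most $\min(x_2-x_1,m(\theta_0,y)/t)$ in absolute value. As $m(\theta_0,y)<\infty$ for all but countably many $y$, dominated convergence applies.
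\end{proof}

\begin{lemma}
\label{lemma:oscillation}
There are $r>0$ and a bounded function $\eps(t)$, tending to zero as $t\to\infty$, such that
\[
\abs{u_z(\theta_0+\delta,p_0)-u_z(\gamma_0)}\leq\frac Ct+\eps(t)(t\abs{\delta})^{1/2}
\]
whenever $t\geq1$, $\abs{z-it}\leq t/2$ and $\abs{\delta}\leq r/t$.
\end{lemma}

\begin{proof}
Choose $r$ so that the disc of radius $8r$ around $\gamma_0$ lies in~$U$. Write $z=t\zeta$ with $\abs{\zeta-i}\leq1/2$. We parametrize lines as $(\theta_0+\xi/t,p_0+q)$ and use the complex coordinate $w=q+\zeta\xi$, which differs from $p+z\theta$ by a constant. Since $\frac12\abs{(\xi,q)}\leq\abs{w}\leq\frac32\abs{(\xi,q)}$, the lines with $\abs{w}<4r$ belong to~$U$. In these coordinates
\[
u_z=\int_\R f^t(x,p_0+q+\xi x)\frac{\im\zeta}{\abs{x-\zeta}^2}\der x.
\]
By~\eqref{eq:cauchy} we have $\abs{u_z}\leq10M/t$ on~$B$. Lemmas~\ref{lemma:tau} and~\ref{lemma:holder} give
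\begin{equation}
\label{eq:equicontinuity}
\abs{u_z(w')-u_z(w)}\leq\frac Ct+C\abs{w'-w}^{1/2}\qquad\text{if }\abs{w}<2r\text{ and }\abs{w'-w}<2r.
\end{equation}

Let $A(t)\leq\pi$ be the supremum of $\abs{u_{t\zeta}(w)}$ over $\abs{w}<2r$ and $\abs{\zeta-i}\leq1/2$. Fix a small $h>0$. The mean of $u_z$ over the square of side $2h$ centered at $(\xi,q)$ equals $\int f^tK$, where
\[
K(x,y)=\frac{\im\zeta}{4h^2\abs{x-\zeta}^2}\int_{\xi-h}^{\xi+h}\mathbf 1_{[-h,h]}(y-p_0-q-\xi'x)\der\xi'.
\]
This kernel does not depend on $t$, and as an element of $L^1(\R^2)$ it depends continuously on $(\xi,q,\zeta)$. By lemma~\ref{lemma:weak} the means tend to zero uniformly. Then~\eqref{eq:equicontinuity} shows that $\limsup_{t\to\infty}A(t)\leq Ch^{1/2}$. As $h$ was arbitrary, $A(t)\to0$.

We finally apply lemma~\ref{lemma:holder} in the disc $\abs{w}<2r$ with the bound $A(t)$, at the point $w=\zeta t\delta$. This gives the claim with $\eps(t)=CA(t)$.
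\end{proof}

\begin{lemma}
\label{lemma:derivative}
If $\theta_0\in E_0$ and $m(\gamma_0)<\infty$, then $\Phi_i$ is differentiable at $\gamma_0$ and
\begin{equation}
\label{eq:derivative}
\partial_\theta\Phi_i(\gamma_0)=\int_\R\frac{xf_{\gamma_0}(x)}{1+x^2}\der x-b(\theta_0).
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_p\Phi_i=u_i$ is continuous, it is enough to show that the partial derivative in $\theta$ exists and has the stated value. Put
\[
\tilde F(x,\theta)=F(x,p_0+\theta x)-F_0(x,\theta)=\int\kappa(q)f(x,q+\theta x)\der q,
\]
where $\kappa(q)=\mathbf 1_{\{q<p_0\}}-\int_q^\infty\varphi$ is bounded and compactly supported. For $R\geq1$ we split $\Phi_i(\theta,p_0)+g(\theta)=H_R(\theta)+Z_R(\theta)$ with
\[
H_R(\theta)=\int_\R\bigg(\frac1{1+x^2}-\frac1{R^2+x^2}\bigg)\tilde F(x,\theta)\der x,\qquad
Z_R(\theta)=\int_\R\frac{\tilde F(x,\theta)}{R^2+x^2}\der x.
\]
Let $r$ be as in lemma~\ref{lemma:oscillation}. Below $\theta=\theta_0+\xi/R$ and $\gamma=(\theta,p_0)$, and all limits are taken as $R\to\infty$, uniformly in $\abs{\xi}\leq r$.

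A change of variables and lemma~\ref{lemma:weak} give
\begin{equation}
\label{eq:tail}
RZ_R(\theta)=\iint\frac{\kappa(y-\xi x)}{1+x^2}f^R(x,y)\der x\der y\to0.
\end{equation}
The function $H_R$ is continuously differentiable, and
\[
H_R'(\theta)=\int_\R(f_\gamma(x)-F_1(x,\theta))k_R(x)\der x,\qquad k_R(x)=\frac x{1+x^2}-\frac x{R^2+x^2}.
\]
We show that $H_R'(\theta)-H_R'(\theta_0)\to0$ by treating the two terms separately.

We have $k_R(x)=\int_1^R2tx(t^2+x^2)^{-2}\der t$, and therefore
\[
\int_\R(f_\gamma-f_{\gamma_0})k_R\der x=\int_1^R\partial_s\big(u_{s+it}(\gamma)-u_{s+it}(\gamma_0)\big)\big|_{s=0}\der t.
\]
Fix $t_0\geq1$. The part $t\leq t_0$ tends to zero by the continuity of~$f$. In the remaining part we use lemma~\ref{lemma:oscillation} and the gradient estimate for harmonic functions in the disc $\abs{z-it}\leq t/2$. This bounds it by
\[
\int_{t_0}^R\frac Ct\bigg(\frac1t+\eps(t)\Big(\frac tR\Big)^{1/2}\bigg)\der t\leq\frac C{t_0}+C\sup_{t\geq t_0}\eps(t),
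\]
which is arbitrarily small when $t_0$ is large.

For the other term we rescale again:
\[
\int_\R(F_1(x,\theta)-F_1(x,\theta_0))k_R(x)\der x=\iint(\varphi(y-\xi x)-\varphi(y))\,Rk_R(Rx)f^R(x,y)\der x\der y.
\]
For $x\neq0$ the function $Rk_R(Rx)$ converges to $1/(x(1+x^2))$ and is dominated by its absolute value. Also $\int\abs{\varphi(y-\xi x)-\varphi(y)}\der y\leq C\abs{x}$. So the kernels converge in $L^1(\R^2)$, uniformly in $\xi$, to the functions $(\varphi(y-\xi x)-\varphi(y))/(x(1+x^2))$. These form a compact subset of $L^1(\R^2)$, and the term tends to zero by lemma~\ref{lemma:weak}.

By~\eqref{eq:cauchy} with $z=iR$, used on $\gamma_0$ and on the lines in $\{\theta_0\}\times J$, we have
\[
H_R'(\theta_0)\to\ell\coloneqq\int_\R\frac{xf_{\gamma_0}(x)}{1+x^2}\der x-b(\theta_0)+g'(\theta_0).
\]
Hence $H_R'(\theta)\to\ell$ as well. Given a small $\delta\neq0$, take $R=r/\abs{\delta}$. The mean value theorem and~\eqref{eq:tail} show that the increment of $H_R+Z_R$ from $\theta_0$ to $\theta_0+\delta$ is $\ell\delta+o(\delta)$. This proves~\eqref{eq:derivative}.
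\end{proof}

\begin{proof}[Proof of lemma~\ref{lemma:continuity}]
The function $\Phi_i$ is harmonic in $U\setminus B$. By lemma~\ref{lemma:derivative} it is differentiable at every point of~$B$. Since $m\leq M$ on $B$, estimate~\eqref{eq:parts} shows that the integral in~\eqref{eq:derivative} converges uniformly on~$B$. The function $b$ is continuous by lemma~\ref{lemma:normalization}. So the restriction of $\nabla\Phi_i$ to $B$ is continuous, and $\Phi_i\in C^1(U)$ by lemma~\ref{lemma:c1}.

The integral defining $\Phi_{iR}-\Phi_i$ can be differentiated under the integral sign. This gives
\[
Q_{iR}(\gamma)=\partial_\theta\Phi_i(\gamma)-\int_\R f_\gamma k_R\der x+iu_{iR}(\gamma)\qquad\text{in }U.
\]
The right-hand side is continuous. The bound on compact sets follows because $\int\abs{k_R}=2\log R$. If $\theta\in E_0$ and $m(\gamma)<\infty$, then by~\eqref{eq:derivative}
\[
Q_{iR}(\gamma)+b(\theta)=\int_\R\frac{f_\gamma(x)}{x-iR}\der x,
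\]
and~\eqref{eq:small} follows from~\eqref{eq:cauchy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Armitage}
D.~H. Armitage.
A non-constant continuous function on the plane whose integral on every line is zero.
\emph{Amer. Math. Monthly}, 101(9):892--894, 1994.

\bibitem{AG}
D.~H. Armitage and M.~Goldstein.
Nonuniqueness for the Radon transform.
\emph{Proc. Amer. Math. Soc.}, 117(1):175--178, 1993.

\bibitem{Bourgain}
J.~Bourgain.
Spherical summation and uniqueness of multiple trigonometric series.
\emph{Internat. Math. Res. Notices}, (3):93--107, 1996.

\bibitem{Helgason}
S.~Helgason.
\emph{The Radon Transform}.
Birkh\"auser, second edition, 1999.

\bibitem{IS}
C.~Imbert and L.~Silvestre.
Estimates on elliptic equations that hold only where the gradient is large.
\emph{J. Eur. Math. Soc.}, 18(6):1321--1338, 2016.

\bibitem{IL}
H.~Ishii and P.-L. Lions.
Viscosity solutions of fully nonlinear second-order elliptic partial differential equations.
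\emph{J. Differential Equations}, 83(1):26--78, 1990.

\bibitem{JR}
S.~R. Jathar and J.~Railo.
Counterexamples to uniqueness for a discrete X-ray transform under quadratic decay.
arXiv:2611.01294, 2026.

\bibitem{Jensen}
S.~R. Jensen.
Sufficient conditions for the inversion formula for the $k$-plane Radon transform in $\R^n$.
\emph{Math. Scand.}, 94(2):207--226, 2004.

\bibitem{KPa}
M.~N. Kolountzakis and M.~Papadimitrakis.
Measurable Steinhaus sets do not exist for finite sets or the integers in the plane.
\emph{Bull. Lond. Math. Soc.}, 49(5):798--805, 2017.

\bibitem{KPf}
M.~N. Kolountzakis and G.~E. Pfander.
Functions with comparable integrals on all $k$-planes.
arXiv:2608.24128, 2026.

\bibitem{LRS}
J.~Lehtonen, J.~Railo, and M.~Salo.
Tensor tomography on Cartan--Hadamard manifolds.
\emph{Inverse Problems}, 34(4):044004, 2018.

\bibitem{Littlewood}
J.~E. Littlewood.
On some conjectural inequalities, with applications to the theory of integral functions.
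\emph{J. London Math. Soc.}, 27:387--393, 1952.

\bibitem{Novikov}
R.~G. Novikov.
An inversion formula for the attenuated X-ray transformation.
\emph{Ark. Mat.}, 40(1):145--167, 2002.

\bibitem{PU}
R.~Parhi and M.~Unser.
Distributional extension and invertibility of the $k$-plane transform and its dual.
arXiv:2310.01233, 2023.

\bibitem{Radon}
J.~Radon.
\"Uber die Bestimmung von Funktionen durch ihre Integralwerte l\"angs gewisser Mannigfaltigkeiten.
\emph{Ber. Verh. S\"achs. Akad. Wiss. Leipzig}, 69:262--277, 1917.

\bibitem{Ransford}
T.~Ransford.
\emph{Potential Theory in the Complex Plane}.
Cambridge University Press, 1995.

\bibitem{Rubin}
B.~Rubin.
Reconstruction of functions from their integrals over $k$-planes.
\emph{Israel J. Math.}, 141:93--117, 2004.

\bibitem{Zalcman}
L.~Zalcman.
Uniqueness and nonuniqueness for the Radon transform.
\emph{Bull. London Math. Soc.}, 14(3):241--245, 1982.

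\bibitem{Zygmund}
A.~Zygmund.
\emph{Trigonometric Series}, volume~I.
Cambridge University Press, second edition, 1959.

\end{thebibliography}

\end{document}
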